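\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{mainremark}[maintheorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\wE}{\widetilde{E}}
\newcommand{\dmu}{\,\frac{dx\,dy}{y^2}}
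\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator*{\lspan}{span}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Products of Vector Valued Eisenstein Series: A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent
\textbf{Abstract:}
A theorem of Westerholt-Raum asserts that the modular forms of any congruence type are spanned by Eisenstein series and by products of Hecke translates of two level~$1$ Eisenstein series of fixed weights. We compute this span by a short argument that needs neither newform theory nor Waldspurger's theorem. The cusp forms in it are exactly those fixed by the center of $\SL(\widehat\ZZ)$. The assertion is therefore false as stated, for example in level~$12$, and our proof covers every case in which it is true. If one of the two factors may be an arbitrary Eisenstein series, the same method yields the assertion for all congruence types.
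\\[.35em]
\textsf{\textbf{products of Eisenstein series $\cdot$ periods of cusp forms $\cdot$ quadratic twists}}
\\
\textsf{\textbf{MSC Primary: 11F11 $\cdot$ MSC Secondary: 11F67, 11F37}}
}

\setcounter{tocdepth}{2}
\tableofcontents
\bigskip

\addcontentsline{toc}{section}{Introduction}
\noindent
Rankin's unfolding method~\cite{Ran52} turns the Petersson product of a cusp form with a product of two Eisenstein series into periods. Combined with the Eichler--Shimura theorem, as in the work of Kohnen and Zagier~\cite{KZ84}, it shows that $E_k$ and the products $E_lE_{k-l}$ span the modular forms of level~$1$ and weight~$k$. Bachmann and van Ittersum~\cite{BvI26} recently found an elementary proof of this fact. Versions for congruence subgroups, in which $l$ still varies, are due to Borisov and Gunnells~\cite{BG03} and to Dickson and Neururer~\cite{DN18}.

Westerholt-Raum~\cite{WR} fixed the two weights and let the level vary. Call a finite dimensional complex representation $\rho$ of $\SL(\ZZ)$ a congruence type if it is trivial on some $\Gamma(N)$. Write $\rmM_k(\rho)$, $\rmS_k(\rho)$, and $\rmE_k(\rho)$ for the modular forms, cusp forms, and Eisenstein series of weight~$k$ and type~$\rho$. The vector valued Hecke operator $T_N$ lists the translates of a level~$1$ form by the integral matrices of determinant~$N$. The result has as its type a permutation representation $\rho_{T_N}$; see Section~\ref{ssec:center}. For even $k$ and $l$ with $l,k-l\ge4$, put
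\begin{equation*}
  \rmP_{k,l}(\rho)
  =
  \lspan_{\substack{N,N'\ge1\\ \phi:\,\rho_{T_N}\otimes\rho_{T_{N'}}\to\rho}}
  \phi\big(T_N\,\rmE_l(\one)\otimes T_{N'}\,\rmE_{k-l}(\one)\big),
\end{equation*}
where $\one$ is the trivial representation and $\phi$ runs through homomorphisms of representations. The main theorem of~\cite{WR} states that for every congruence type
\begin{equation}\label{eq:claim}
  \rmM_k(\rho)=\rmE_k(\rho)+\rmP_{k,l}(\rho).
\end{equation}

This statement needs a correction. Let $Z_N\subseteq\SL(\ZZ/N\ZZ)$ be the central subgroup of matrices that are congruent to $\pm I$ modulo each prime power dividing~$N$, with a sign that may depend on the prime. If $\rho$ is trivial on $\Gamma(N)$, let $\rho^Z$ be its subrepresentation of $Z_N$-fixed vectors. It does not depend on $N$, because the reduction maps $Z_{NN'}\to Z_N$ are surjective.

\begin{maintheorem}\label{thm:main}
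Let $\rho$ be a congruence type, and let $k$ and $l$ be even with $l,k-l\ge4$. Then
\begin{equation*}
  \rmE_k(\rho)+\rmP_{k,l}(\rho)=\rmE_k(\rho)\oplus\rmS_k(\rho^Z).
\end{equation*}
In particular, \eqref{eq:claim} holds if and only if\/ $\rmS_k(\rho^Z)=\rmS_k(\rho)$.
\end{maintheorem}

To reach the remaining cusp forms, it is enough to enlarge one of the two factors. Let $\rho_{\Gamma(N)}$ be the permutation representation on $\Gamma(N)\backslash\SL(\ZZ)$.

\begin{maintheorem}\label{thm:all}
For all $\rho$, $k$, and $l$ as in Theorem~\ref{thm:main}, we have
\begin{equation*}
  \rmM_k(\rho)
  =
  \rmE_k(\rho)+
  \lspan_{\substack{N,N'\ge1\\ \phi:\,\rho_{\Gamma(N)}\otimes\rho_{T_{N'}}\to\rho}}
  \phi\big(\rmE_l(\rho_{\Gamma(N)})\otimes T_{N'}\,\rmE_{k-l}(\one)\big).
\end{equation*}
\end{maintheorem}

\begin{mainremark}
(1) By Theorem~\ref{thm:main}, identity~\eqref{eq:claim} holds if $\rho$ is induced from the trivial character of $\Gamma_0(N)$, or from the square of a Dirichlet character. It also holds for every $\rho$ of prime power level, since then $Z_N=\{\pm I\}$ and $k$ is even.

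(2) For the type induced from the character $\big(\frac{12}{\cdot}\big)$ of $\Gamma_0(12)$, identity~\eqref{eq:claim} fails for all $k$ and~$l$; see Section~\ref{ssec:example}. The fifth reduction step in \cite[\S4.2.2]{WR} assumes that every even Dirichlet character is a square, and this character is not. We know of no earlier record of the error.

(3) The closest earlier result to Theorem~\ref{thm:all} is that of Raum and Xia~\cite{RX20}, where both factors are Eisenstein series of higher level. They also treat small and odd weights and give explicit levels, which we do not.
\end{mainremark}

\subsection*{Method of proof}

The proofs in \cite{WR} and \cite{RX20} rest on a calculus of Hecke operators on representations, on newform theory, and on the factorization of a Rankin convolution. For equal weights they also invoke Waldspurger's theorem~\cite{Wal81}. We use none of these.

Suppose that a cusp form is orthogonal to all the products. We pair it with the product of the Eisenstein series at the cusps $\infty$ and $0$ of level~$M$. The result is an absolutely convergent sum of periods, taken over the fractions with denominator prime to~$M$. As $M=j!$ tends to infinity, a single period survives, and so it vanishes. Theorem~\ref{thm:all} and the case $l\ne k/2$ of Theorem~\ref{thm:main} follow from this in a few lines. If $l=k/2$, the same unfolding formula shows that the cusp form is also orthogonal to a product of two Eisenstein series of half-integral weight, and taking a residue gives a contradiction. Apart from textbook material, we quote only Rankin's mean square asymptotic~\eqref{eq:rankin} and the classical continuation of these Eisenstein series (Theorem~\ref{thm:half}).

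\paragraph{Relation to earlier work.}
From~\cite{WR} we take the plan of studying a Hecke stable orthogonal complement and of removing a character by a twist. The computation in Lemma~\ref{la:unfold} is the one behind Cohen's period kernel; see~\cite{KZ84}, and see \cite{DO13,KR17} for related links between periods and products of Eisenstein series. Absolutely convergent twisted $L$-values are used to determine cusp forms in, for instance, \cite{Ni26}. The case $l=k/2$ is in essence a nonvanishing statement for quadratic twists. The idea of deriving such statements from a pole of a half-integral weight Eisenstein series comes from work of Goldfeld, Hoffstein, and Friedberg~\cite{GH85,FH95}, and the integral against the theta function is Shimura's~\cite{Shi75}. Our version is short because it never has to express that integral in terms of twisted $L$-functions.

\section{Preliminaries}

Throughout, $l,m\ge4$ are even and $k=l+m$. The letter $\kappa$ denotes any even weight $\ge 4$.

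\subsection{Classical modular forms}

We write $\tau=x+iy$ for a point of the upper half plane $\HS$, and $q=e^{2\pi i\tau}$. The group $G=\mathrm{GL}_2^+(\QQ)$ acts by
\begin{equation*}
  (f|_\kappa g)(\tau)=(\det g)^{\kappa/2}(c\tau+d)^{-\kappa}f(g\tau),
  \qquad g=\smat abcd.
\end{equation*}
It preserves the space $\cS_k=\bigcup_N\rmS_k(\Gamma(N))$. We divide Petersson products by the volume of the fundamental domain, which makes them independent of the level and $G$-invariant.

Let $\Gamma_\infty$ be the group of upper triangular matrices in $\SL(\ZZ)$. For a congruence subgroup $\Gamma\supseteq\Gamma_\infty$, set $E_{\kappa,\Gamma}=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}1|_\kappa\gamma$, and abbreviate $E_\kappa=E_{\kappa,\SL(\ZZ)}$.

Rankin~\cite{Ran39} proved that for every nonzero $f=\sum_{n\ge1}a(n)q^n\in\cS_k$ there is $C_f>0$ with
\begin{equation}\label{eq:rankin}
  \sum_{n\le X}|a(n)|^2\sim C_fX^k\qquad(X\to\infty).
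\end{equation}
Hence $\sum|a(n)|^2n^{-z}$ converges for $z>k$ and is unbounded as $z\downarrow k$. By the Cauchy--Schwarz inequality, $\sum|a(n)|n^{-z}$ converges for $z>(k+1)/2$.

\subsection{Vector valued modular forms}

Let $\rho$ be a congruence type on the space $V(\rho)$, equipped with an invariant inner product. The space $\rmM_\kappa(\rho)$ consists of the holomorphic $F:\HS\to V(\rho)$ that are bounded at $i\infty$ and satisfy $F|_\kappa\gamma=\rho(\gamma)F$ for $\gamma\in\SL(\ZZ)$. Cusp forms are those that vanish at $i\infty$. A component of $F$ is its composition with a linear functional. The space $\rmE_\kappa(\rho)$ consists of the series
\begin{equation*}
  \sum_{\gamma\in\Gamma_\infty\backslash\SL(\ZZ)}(c\tau+d)^{-\kappa}\rho(\gamma)^{-1}v,
  \qquad v\in V(\rho)^{\Gamma_\infty}.
\end{equation*}
Such a series has constant term $v$ and, by unfolding, is orthogonal to cusp forms. The constant term of any $F\in\rmM_\kappa(\rho)$ is fixed by $\Gamma_\infty$. So we have an orthogonal decomposition
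\begin{equation}\label{eq:decomposition}
  \rmM_\kappa(\rho)=\rmE_\kappa(\rho)\oplus\rmS_\kappa(\rho).
\end{equation}

\begin{lemma}\label{la:components}
Let $\rho$ and $\sigma$ be congruence types, $F\in\rmS_k(\rho)$, and $H\in\rmM_k(\sigma)$. If $F$ is orthogonal to $\phi(H)$ for every homomorphism $\phi:\sigma\to\rho$, then every component of $F$ is orthogonal to every component of $H$.
\end{lemma}

\begin{proof}
Let $\rho$ and $\sigma$ be trivial on $\Gamma(N)$, and take Petersson products over $\Gamma(N)\backslash\HS$. For any linear map $\lambda:V(\sigma)\to V(\rho)$ and any $\gamma\in\SL(\ZZ)$,
\begin{equation*}
  \langle F,\lambda H\rangle
  =\langle F|_k\gamma,\lambda H|_k\gamma\rangle
  =\langle F,\rho(\gamma)^{-1}\lambda\sigma(\gamma)H\rangle.
\end{equation*}
The average of $\rho(\gamma)^{-1}\lambda\sigma(\gamma)$ over $\SL(\ZZ/N\ZZ)$ is a homomorphism, so $\langle F,\lambda H\rangle=0$. Now take $\lambda$ of rank one.
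\end{proof}

\section{Hecke Translates}

\subsection{The action of the center}\label{ssec:center}

Let $\Delta_N$ be the set of integral matrices $\smat ab0d$ with $ad=N$ and $0\le b<d$. It represents the cosets $\SL(\ZZ)\delta$ of integral matrices of determinant~$N$. Right multiplication by $\SL(\ZZ)$ permutes these cosets, and $\rho_{T_N}$ is the resulting permutation representation. By definition,
\begin{equation*}
  T_NE_\kappa=(E_\kappa|_\kappa\delta)_{\delta\in\Delta_N}\in\rmM_\kappa(\rho_{T_N}).
\end{equation*}
Every element of $G$ is a scalar multiple of an integral matrix. The components of all the $T_NE_\kappa$ therefore span the $G$-stable space
\begin{equation*}
  \cA_\kappa=\lspan\{E_\kappa|_\kappa g:g\in G\}.
\end{equation*}

\begin{lemma}\label{la:center}
For every congruence type $\rho$, we have $\rmP_{k,l}(\rho)=\rmP_{k,l}(\rho^Z)$.
\end{lemma}

\begin{proof}
The coset of $\delta\in\Delta_N$ is determined by the row lattice $\ZZ^2\delta$. This lattice contains $N\ZZ^2$, so it is preserved by every $\gamma\in\SL(\ZZ)$ that is scalar modulo~$N$. If $L$ is a common multiple of $N$, $N'$, and the level of $\rho$, then $Z_L$ thus acts trivially on $\rho_{T_N}\otimes\rho_{T_{N'}}$. Every homomorphism from there to $\rho$ has image in $\rho^Z$.
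\end{proof}

\subsection{Twists}

In this subsection, $W$ is any $G$-stable subspace of $\cS_k$. We first recall three standard constructions.

\begin{lemma}\label{la:twists}
Let $f=\sum a(n)q^n\in W\cap\rmS_k(\Gamma_0(N),\chi)$. Let $\psi$ be a Dirichlet character modulo~$c$, primitive or not, and let $r\in\frac1c\ZZ$. Then $W$ contains the forms
\begin{enumerate}
\item[\upshape(i)] $\sum a(cn)q^n\in\rmS_k(\Gamma_0(Nc),\chi)$,
\item[\upshape(ii)] $\sum\psi(n)a(n)q^n\in\rmS_k(\Gamma_0(Nc^2),\chi\psi^2)$,
\item[\upshape(iii)] $\sum_{u\in(\ZZ/c\ZZ)^\times}f(\tau+u^2r)\in\rmS_k(\Gamma_0(Nc^2),\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first form is $c^{-1}\sum_{j\bmod c}f((\tau+j)/c)$, the image of $f$ under the classical operator $U_c$. Put $t_r=\smat1r01$. If $\gamma\in\Gamma_0(Nc^2)$ has lower right entry $d$, then $t_r\gamma t_{-d^2r}$ lies in $\Gamma_0(N)$, and its lower right entry is $d$ modulo~$N$. Hence $f|_kt_r\gamma=\chi(d)\,f|_kt_{d^2r}$, which gives~(iii). It also gives~(ii), since that form equals $\sum_{j\bmod c}\hat\psi(j)\,f|_kt_{j/c}$, where $\hat\psi(j)=c^{-1}\sum_{n\bmod c}\psi(n)e^{-2\pi inj/c}$ satisfies $\hat\psi(j)=\psi(d)^2\hat\psi(d^2j)$.
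\end{proof}

\begin{lemma}\label{la:gamma0}
Suppose that $W\cap\rmS_k(\Gamma(N))$ contains a nonzero form fixed by $Z_N$. Then, for some $M$ divisible by~$4$, there is $f=\sum a(n)q^n\in W\cap\rmS_k(\Gamma_0(M))$ with $a(1)=1$ and with $a(n)=0$ whenever $(n,M)>1$.
\end{lemma}

\begin{proof}
The diagonal subgroup of $\SL(\ZZ/N\ZZ)$ is abelian, so it has an eigenvector $f_0$ among the $Z_N$-fixed forms in $W\cap\rmS_k(\Gamma(N))$. Then $f_0(N\tau)=\sum b(n)q^n$ lies in $W\cap\rmS_k(\Gamma_0(N^2),\chi)$ for a character $\chi$ modulo~$N$. Invariance under $Z_N$ says that each prime power component of $\chi$ is even.

An even character modulo $p^e$ is a square. For odd $p$ this holds because $(\ZZ/p^e\ZZ)^\times$ is cyclic. For $p=2$ the character is determined by its value at $5$, and it has a square root modulo $2^{e+1}$. So there is $\psi$ modulo $2N$ such that $\chi\psi^2$ is principal.

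Choose $t$ with $b(t)\ne0$, and view $\psi$ as a character modulo $L=4N^2t$. By Lemma~\ref{la:twists}(i) and~(ii), we may take $f=b(t)^{-1}\sum\psi(n)b(tn)q^n$ and $M=L^3$.
\end{proof}

\section{Eisenstein Series and Periods}

\subsection{An unfolding formula}

Write $c_r\ge1$ for the denominator of $r\in\QQ$. For $f\in\cS_k$, define the period
\begin{equation*}
  \Pi_f(r)=\int_0^{i\infty}f(z+r)\,z^{l-1}\,dz.
\end{equation*}

\begin{lemma}\label{la:unfold}
Let $f\in\cS_k$ satisfy $f(\tau+1)=f(\tau)$, and let $s>1$ be real with $s+l-k/2>1$. Let $w:\QQ/\ZZ\to\CC$ satisfy $|w(r)|\le c_r^{-2s}$, and let $h:(0,\pi)\to\CC$ be continuous with $|h(\alpha)|\le\sin^{2s}\alpha$. Then
\begin{equation*}
  \int_0^\infty\!\!\int_0^1y^lf(\tau)\sum_{r\in\QQ}w(r)\,h\big(\arg(\tau-r)\big)\dmu
  =\sum_{r\in\QQ/\ZZ}C_h\,w(r)\,\Pi_f(r),
\end{equation*}
where $C_h=\int_0^\pi h(\alpha)e^{-il\alpha}\sin^{l-2}\alpha\,d\alpha$. Both sides converge absolutely.
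\end{lemma}

\begin{proof}
Taken with absolute values, the inner sum is at most $y^sE(\tau,s)$, where $E(\tau,s)=\sum_{\gamma\in\Gamma_\infty\backslash\SL(\ZZ)}\Im(\gamma\tau)^s$. The function $y^{k/2}|f(\tau)|E(\tau,s)$ is invariant under a congruence subgroup and decays exponentially at all cusps, so it is bounded. The integrand is thus $O(y^{s+l-k/2})$ and decays exponentially as $y\to\infty$. This gives absolute convergence, and the left hand side unfolds to
\begin{equation*}
  \sum_{r\in\QQ/\ZZ}w(r)\int_\HS y^lf(\tau+r)\,h(\arg\tau)\dmu.
\end{equation*}
In polar coordinates $\tau=te^{i\alpha}$, the last integral is
\begin{equation*}
  \int_0^\pi h(\alpha)\sin^{l-2}\alpha\int_0^\infty f(r+te^{i\alpha})\,t^{l-1}\,dt\,d\alpha.
\end{equation*}
Since $f$ decays exponentially at the cusps $r$ and $\infty$, Cauchy's theorem lets us rotate the ray of integration to the vertical one. The integral over $t$ therefore equals $e^{-il\alpha}\Pi_f(r)$.
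\end{proof}

\subsection{Isolating one period}

Let $M>1$. With $\mu$ the M\"obius function, and $\zeta_M$ the Riemann zeta function without its Euler factors at the primes dividing~$M$, we have
\begin{equation*}
  2\zeta(\kappa)\sum_{t\mid M}\mu(t)\,t^{-\kappa}E_\kappa(M\tau/t)
  =\sum_{\substack{c,d\in\ZZ\\(d,M)=1}}(cM\tau+d)^{-\kappa}
  =2\zeta_M(\kappa)\,E_{\kappa,\Gamma_0(M)}(\tau).
\end{equation*}
Consequently,
\begin{equation}\label{eq:old}
  E_{\kappa,\Gamma_0(M)}\in\cA_\kappa.
\end{equation}
The matrix $\smat0{-1}M0$ normalizes $\Gamma_0(M)$. So $\cA_m\cap\rmM_m(\Gamma_0(M))$ also contains
\begin{equation*}
  H_M(\tau)=\tau^{-m}E_{m,\Gamma_0(M)}\Big(\frac{-1}{M\tau}\Big)
  =\sum_{\substack{r\in\QQ\\(c_r,M)=1}}c_r^{-m}(\tau-r)^{-m}.
\end{equation*}

\begin{proposition}\label{prop:period}
Let $\Gamma_*(M)$ stand either for $\Gamma_0(M)$ or for $\pm\Gamma_1(M)$. If $f\in\rmS_k(\Gamma_*(N))$ is orthogonal to $E_{l,\Gamma_*(M)}\cdot\cA_m$ for all multiples $M$ of $N$, then $\Pi_f(0)=0$.
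\end{proposition}

\begin{proof}
Let $M>1$ be a multiple of $N$, and unfold $E_{l,\Gamma_*(M)}$ in the Petersson product of $f$ with $E_{l,\Gamma_*(M)}H_M$. Then apply Lemma~\ref{la:unfold} with $s=m/2$ and $h(\alpha)=e^{im\alpha}\sin^m\alpha$. This is allowed because $s+l-k/2=l/2>1$, and we have $h(\arg\tau)=(y/\overline\tau)^m$. We obtain
\begin{equation*}
  0=\int_0^\infty\!\!\int_0^1y^kf\,\overline{H_M}\dmu
  =C_h\sum_{\substack{r\in\QQ/\ZZ\\(c_r,M)=1}}c_r^{-m}\,\Pi_f(r).
\end{equation*}
By the binomial theorem,
\begin{equation*}
  C_h=\int_0^\pi e^{i(m-l)\alpha}\sin^{k-2}\alpha\,d\alpha=\pm2^{2-k}\pi\binom{k-2}{l-1}\ne0.
\end{equation*}
The lemma also shows that the sum over all $r\in\QQ/\ZZ$ converges absolutely. Take $M=j!$ and let $j\to\infty$. Only the term $r=0$ remains.
\end{proof}

\subsection{Eisenstein series of half-integral weight}

This subsection is needed only for the case $l=m$ of Theorem~\ref{thm:main}. Let $\theta(\tau)=\sum_{n\in\ZZ}q^{n^2}$ and $\Theta=y^{1/4}\theta$. For $\gamma=\smat abcd\in\Gamma_0(4)$, put $J(\gamma,\tau)=\Theta(\gamma\tau)/\Theta(\tau)$. This cocycle has absolute value~$1$. If $c>0$, the theta transformation formula~\cite{Shi73} reads
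\begin{equation}\label{eq:theta}
  J(\gamma,\tau)=\Big(\frac cd\Big)\epsilon_d^{-1}\,e^{i\arg(\tau+d/c)/2}.
\end{equation}
Here $\epsilon_d$ is $1$ or $i$ according as $d$ is $1$ or $3$ modulo~$4$, and $d\mapsto\big(\frac cd\big)$ is a real Dirichlet character modulo~$c$. For $4\mid M$, odd $\nu>0$, and $\Re s>1$, set
\begin{equation*}
  \wE_{\nu,M}(\tau,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(M)}J(\gamma,\tau)^\nu\,\Im(\gamma\tau)^s.
\end{equation*}
This series transforms under $\Gamma_0(M)$ with the factor $J^{-\nu}$. For real $s$ it is the complex conjugate of the usual real analytic Eisenstein series of weight $\nu/2$. We quote the following classical facts.

\begin{theorem}\label{thm:half}
\leavevmode
\begin{enumerate}
\item[\upshape(i)] If $\nu\equiv3\pmod4$, then $\wE_{\nu,M}(\tau,s)$ extends holomorphically to $\Re s>1/2$.
\item[\upshape(ii)] The function $(s-\frac34)\wE_{1,4}(\tau,s)$ extends holomorphically to $\Re s>1/2$, and its value at $s=\frac34$ is a nonzero constant multiple of $\overline{\Theta(\tau)}$.
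\end{enumerate}
Both extensions grow at most polynomially at the cusps, locally uniformly in $s$.
\end{theorem}

For the continuation, the growth, and the location of the poles, see Shimura~\cite{Shi75}. For the residues, see \cite[\S2]{Duk88} and \cite[\S4.3]{KLW23}. The difference between (i) and (ii) can be seen in the constant term, where the coefficient of $y^{1-s}$ is a nonzero constant times
\begin{equation*}
  \frac{4^{-s}\,\Gamma(2s-1)}{\Gamma(s+\nu/4)\,\Gamma(s-\nu/4)}\sum_{M\mid n^2}\frac{\varphi(n^2)}{n^{4s}}.
\end{equation*}
The sum has a simple pole at $s=\frac34$, which the denominator cancels exactly if $\nu\equiv3\pmod 4$.

\section{Products of Eisenstein Series}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Reduction to \texorpdfstring{$\Gamma_0(M)$}{Gamma0(M)}}

By Lemma~\ref{la:center} and~\eqref{eq:decomposition}, it suffices to show that any $F\in\rmS_k(\rho^Z)$ orthogonal to $\rmP_{k,l}(\rho^Z)$ is zero. Suppose that $F\ne0$. By Lemma~\ref{la:components}, its components lie in the $G$-stable space
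\begin{equation*}
  W=\{f\in\cS_k: f\text{ is orthogonal to }\cA_l\cdot\cA_m\}.
\end{equation*}
They are fixed by $Z_N$, where $N$ is the level of $\rho$. So Lemma~\ref{la:gamma0} provides $M$ with $4\mid M$ and
\begin{equation}\label{eq:f}
  f=\sum a(n)q^n\in W\cap\rmS_k(\Gamma_0(M)),
  \qquad a(1)=1,\qquad a(n)=0\ \text{ if }(n,M)>1.
\end{equation}
We show that no such $f$ exists. Since $W$ is symmetric in $l$ and $m$, we may assume that $l\ge m$. Proposition~\ref{prop:period} and~\eqref{eq:old} give
\begin{equation}\label{eq:vanishing}
  \Pi_g(0)=0\qquad\text{for all $L\ge1$ and all }g\in W\cap\rmS_k(\Gamma_0(L)).
\end{equation}

\subsubsection{Unequal weights}

If $l>m$, then $l\ge k/2+1$, and $\sum a(n)n^{-l}$ converges absolutely. By Lemma~\ref{la:twists}(ii), we can apply~\eqref{eq:vanishing} to the twist of $f$ by the principal character modulo $j!$. Termwise integration yields
\begin{equation*}
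  \sum_{(n,j!)=1}a(n)n^{-l}=0.
\end{equation*}
Letting $j\to\infty$, we find that $a(1)=0$, a contradiction.

\subsubsection{Equal weights}

Let $l=m=k/2$. Consider the forms in $W\cap\rmS_k(\Gamma_0(M))$ whose coefficients vanish at all indices not prime to $M$. They make up a nonzero space that is stable under the classical Hecke operators of index prime to $M$. These operators commute and are self-adjoint. We may thus choose $f$ in~\eqref{eq:f} to be a normalized eigenform for them. Then the $a(n)$ are real, and the Hecke relation $a(n)^2=\sum_{d\mid n}d^{k-1}a(n^2/d^2)$ for $(n,M)=1$ gives, for large $\Re z$,
\begin{equation}\label{eq:hecke}
  \sum_{n\ge1}|a(n)|^2n^{-z}=\zeta_M(z-k+1)\,D(z),
  \qquad D(z)=\sum_{n\ge1}a(n^2)n^{-z}.
\end{equation}
We will show that $D$ extends holomorphically to $\Re z>k-\frac12$ and that $D(k)=0$. Then \eqref{eq:hecke} holds for $z>k$, and its right hand side stays bounded as $z\downarrow k$. This contradicts~\eqref{eq:rankin}.

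The function $y^lf$ transforms under $\Gamma_0(M)$ with the factor $J^{2k}$. If $\Psi$ transforms with $J^{-1}$ and has polynomial growth, we can therefore define
\begin{equation*}
  I(\Psi,s)=\int_{\Gamma_0(M)\backslash\HS}y^lf(\tau)\,\Psi(\tau)\,\wE_{2k-1,M}(\tau,s)\dmu.
\end{equation*}
As $2k-1\equiv3\pmod4$, this is holomorphic for $\Re s>1/2$ by Theorem~\ref{thm:half}(i). For $\Re s>1$ it unfolds to
\begin{equation}\label{eq:I}
  I(\Psi,s)=\int_0^\infty\!\!\int_0^1y^{l+s}f(\tau)\,\Psi(\tau)\dmu.
\end{equation}

First take $\Psi=\wE_{1,4}(\,\cdot\,,s)$ with real $s>1$. By~\eqref{eq:theta},
\begin{equation*}
  y^s\wE_{1,4}(\tau,s)=y^{2s}+\sum_{r\in\QQ}w(r)\,h\big(\arg(\tau-r)\big),
  \qquad h(\alpha)=e^{i\alpha/2}\sin^{2s}\alpha.
\end{equation*}
Here, for $r=-d/c$ in lowest terms with $c>0$, we have $w(r)=\big(\frac cd\big)\epsilon_d^{-1}c^{-2s}$ if $4\mid c$, and $w(r)=0$ otherwise. The term $y^{2s}$ contributes nothing to~\eqref{eq:I}, because $f$ has no constant term. Lemma~\ref{la:unfold} now gives
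\begin{equation*}
  I\big(\wE_{1,4}(\,\cdot\,,s),s\big)=\sum_{r\in\QQ/\ZZ}C_h\,w(r)\,\Pi_f(r).
\end{equation*}
The function $w$ is constant on each class $\{u^2r:u\in(\ZZ/c_r\ZZ)^\times\}\subset\QQ/\ZZ$. The sum of $\Pi_f$ over each such class is zero, by~\eqref{eq:vanishing} applied to the form in Lemma~\ref{la:twists}(iii). So the integral vanishes for all real $s>1$. Multiply it by $s-\frac34$ and continue analytically to $s=\frac34$. Theorem~\ref{thm:half}(ii) yields
\begin{equation}\label{eq:residue}
  I\big(\overline\Theta,\tfrac34\big)=0.
\end{equation}

Second, take $\Psi=\overline\Theta$ in~\eqref{eq:I}. For large $\Re s$, inserting the Fourier expansions gives
\begin{equation*}
  I(\overline\Theta,s)=2\,(4\pi)^{-z/2}\,\Gamma(z/2)\,D(z),
  \qquad z=2s+k-\tfrac32.
\end{equation*}
This continues $D$ holomorphically to $\Re z>k-\frac12$, and \eqref{eq:residue} says that $D(k)=0$. The proof of Theorem~\ref{thm:main} is complete.\qed

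\subsection{Proof of Theorem~\ref{thm:all}}

Let $\cE_l$ be the space of weight~$l$ modular forms for congruence subgroups that are orthogonal to all cusp forms. It is $G$-stable and contains every $E_{l,\pm\Gamma_1(M)}$. Any $E\in\cE_l$ of level~$N$ is a component of $(E|_l\gamma)_{\gamma\in\Gamma(N)\backslash\SL(\ZZ)}$, which lies in $\rmE_l(\rho_{\Gamma(N)})$ by~\eqref{eq:decomposition}. By Lemma~\ref{la:components} and~\eqref{eq:decomposition}, it therefore suffices to prove that the $G$-stable space
\begin{equation*}
  W'=\{f\in\cS_k:f\text{ is orthogonal to }\cE_l\cdot\cA_m\}
\end{equation*}
is zero.

If $f\in W'$ has level $N$, then $f(N\tau)\in W'$ is modular for $\pm\Gamma_1(N^2)$, and its period at $0$ is $N^{-l}\Pi_f(0)$. Proposition~\ref{prop:period} thus shows that $\Pi_f(0)=0$ for all $f\in W'$. By the same rescaling, it is enough to prove that $f=0$ when $f=\sum_{n\ge1} a(n)q^n\in W'$.

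Let $r\in\QQ$, and let $t>r$ be an integer. The period of $f|_k\smat tr11$ at $0$ vanishes. After a change of variables, this says that $\int_r^tf(z)(z-r)^{l-1}(z-t)^{m-1}\,dz=0$. Moving the path through $i\infty$ and using $f(z+t)=f(z)$, we get
\begin{equation*}
  \int_r^{i\infty}f(z)(z-r)^{l-1}(z-t)^{m-1}\,dz
  =\int_0^{i\infty}f(z)(z+t-r)^{l-1}z^{m-1}\,dz.
\end{equation*}
Both sides are polynomials in $t$, so they also agree at $t=r$. Hence
\begin{equation*}
  \int_r^{i\infty}f(z)(z-r)^{k-2}\,dz
  =\frac{(k-2)!}{(-2\pi i)^{k-1}}\sum_{n\ge1}a(n)\,n^{1-k}e^{2\pi inr}
\end{equation*}
is independent of $r\in\QQ$. This Fourier series converges absolutely, so it is constant on the real line. All $a(n)$ therefore vanish.\qed

\subsection{Example: Level 12}\label{ssec:example}

Let $\chi_{-3}$ and $\chi_{-4}$ be the nontrivial characters modulo $3$ and $4$. Their product $\chi=\big(\frac{12}{\cdot}\big)$ is even. Let $\rho=\Ind_{\Gamma_0(12)}^{\SL(\ZZ)}\chi$. Since $5\equiv1\pmod4$ and $5\equiv-1\pmod3$, the matrix $5I$ belongs to $Z_{12}$. Being central in $\SL(\ZZ/12\ZZ)$, it acts on $\rho$ by the scalar $\chi(5)=-1$. Hence $\rho^Z=0$, and Lemma~\ref{la:center} alone shows that $\rmP_{k,l}(\rho)=0$.

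On the other hand, with $\eta$ the Dedekind eta function, we have $\eta(2\tau)^{12}\in\rmS_6(\Gamma_0(4))$, $\theta(\tau)^2\in\rmM_1(\Gamma_0(4),\chi_{-4})$, and $\theta(\tau)\theta(3\tau)\in\rmM_1(\Gamma_0(12),\chi_{-3})$. For every even $k\ge8$, it follows that
\begin{equation*}
  0\ne\eta(2\tau)^{12}\,\theta(\tau)^{2k-13}\,\theta(3\tau)\in\rmS_k(\Gamma_0(12),\chi)\cong\rmS_k(\rho).
\end{equation*}
So \eqref{eq:claim} fails for this $\rho$ and all admissible $k$ and $l$.

\end{document}
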